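# Finite time blow-up and condensation for the anisotropic Nordheim equation in a gravitational field.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Nordheim equation for a gas of hard-sphere bosons lying on a reflecting floor in a uniform gravitational field. The distribution depends on the height and has no symmetry in the momentum. For the isolated gas we prove that every solution with mass above the critical one breaks down in finite time, provided that its tail at large momenta stays bounded. For a trap of finite depth we prove, with no hypothesis on the solution, that every nonzero bounded solution blows up in finite time and that a macroscopic part of the mass condenses in finite time.

## 1 Introduction

Consider a dilute gas of bosons above a horizontal floor, in a gravitational field $g>0$, and suppose that its state does not depend on the horizontal position. Let $x\ge0$ be the height and $p=(p',v)\in\mathbb R^2\times\mathbb R$ the momentum, with vertical component $v$. The occupation number $F(t,x,p)$ solves the Nordheim equation
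$$\mathcal TF:=\partial_tF+v\,\partial_xF-g\,\partial_vF=Q(F),\tag{1.1}$$
$$F(t,0,p',v)=F(t,0,p',-v),\tag{1.2}$$
$$Q(F)(p_1)=\int_{\mathbb R^9}q\;\delta(p_1+p_2-p_3-p_4)\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,dp_2dp_3dp_4,\tag{1.3}$$
$$q=F_3F_4(1+F_1+F_2)-F_1F_2(1+F_3+F_4),\tag{1.4}$$
where $F_j=F(t,x,p_j)$ and $\epsilon=|p|^2/2$. The operator (1.3) is the hard-sphere operator considered in [EV1].

We write $\Omega=(0,\infty)\times\mathbb R^3$ and $H=\epsilon+gx$. The mass $M=\int_\Omega F$ and the energy $E=\int_\Omega HF$ are conserved. The Bose–Einstein distributions
$$F_{BE}=\Big(z^{-1}e^{\beta(|p-U|^2/2+gx)}-1\Big)^{-1},\qquad 0<z\le1,\quad\beta>0,\quad U\in\mathbb R^2\times\{0\},\tag{1.5}$$
are stationary. The largest mass of such a distribution with energy at most $E$ is
$$M_c(E)=\zeta(\tfrac52)\Big(\frac{8\pi^3}{g^2}\Big)^{1/7}\Big(\frac{2E}{5\zeta(7/2)}\Big)^{5/7}.\tag{1.6}$$
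In equilibrium, any additional mass forms a condensate at rest on the floor. The question is whether the kinetic equation produces a singularity in finite time or only approaches one as $t\to\infty$.

For homogeneous isotropic solutions the answer is known. Escobedo and Velázquez proved blow-up and condensation in finite time, first for concentrated data [EV1] and then for all supercritical data [EV2]. The theory of isotropic measure solutions, including their condensation, is due to Lu [Lu1, Lu2]. Convergence to equilibrium and other cross sections are treated in [CL] and, very recently, in [LuoL]. These results use the fact that the cubic part of $Q$ has a sign when tested against convex functions of the energy. This sign is lost without isotropy.

For anisotropic homogeneous data there are local existence [BE] and global existence under a smallness condition [LiL]. With space dependence there are local results for large data and bounded kernels [AN1, AN2], and global results near regular equilibria and near vacuum [OW]. We know of no published blow-up theorem for (1.3) outside the homogeneous isotropic class.

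In this paper we remove isotropy and allow arbitrary dependence on the height. The field $g$ can be arbitrarily weak. We treat two situations.

* *The isolated gas.* If $M>M_c(E)$ and $\min\{F,1\}\le A(1+|p|)^{-k}$ for some $k>4$, the time of existence is bounded in terms of $g,M,E,k,A$. The threshold $M_c(E)$ is sharp.
* *A trap of finite depth*, from which particles with $H\ge\Lambda$ escape. Every nonzero bounded solution blows up in finite time. If the solution is continued by transferring occupation numbers above $L$ to a condensate, the condensate acquires a macroscopic mass in a time independent of $L$.

The second result is unconditional. The first is conditional: the tail bound puts no restriction on the size of $F$ at bounded momenta, but we do not prove that it propagates. Gravity and the independence of the horizontal position are both needed in the proofs. In particular we do not settle the homogeneous anisotropic problem.

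The idea of the proof is that a condensate cannot carry its own weight. Suppose that a solution exists for a long time. Then there are long intervals on which it produces little entropy. On such an interval, consider the particles in states with $F\ge K$, where $K$ is large. We show that they exchange almost no mass or momentum with the rest of the gas, so they must be held up by their own pressure. In one space dimension this forces them to collide with each other at a rate bounded below by a constant times $g$ times the square of their mass. On the other hand, we prove that this collision rate is bounded by the entropy production, up to an error of order $K^{-\alpha}$. Hence the highly occupied states contain almost no mass, and the total mass cannot exceed $M_c(E)$.

The bound on the collision rate, Proposition 5.1, takes the place of the isotropic monotonicity formula. It comes from a configuration of seven resonant quadruples. The pressure is measured with the interaction functional of Bony [B], which was applied to the Boltzmann equation by Cercignani [C] and to bosons in [AN1]. There it gives upper bounds for collision rates, whereas here it gives a lower bound. We also use renormalization in the sense of [DL] and the compactness argument of Lions [Li].

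The paper is organized as follows. Section 2 states the results and Section 3 constructs the solutions. Section 4 bounds the entropy production. Sections 5 and 6 contain two inequalities for the collision operator. Section 7 estimates the weight of the highly occupied states. Section 8 identifies the limits of solutions with vanishing entropy production. Blow-up is proved in Section 9 and condensation in Section 10.

The letter $C$ denotes constants that may depend on $g,k,A,\Lambda$. Outside Section 3 they never depend on $\|F\|_\infty$. We write $B_R=\{|p|\le R\}$ and $\rho=\int F\,dp$.

## 2 Main results of the paper.

### 2.1 Definition of mild solution.

To treat both situations together we allow a loss term:
$$\mathcal TF=Q(F)-\sigma,\qquad\sigma\ge0.\tag{2.1}$$
Let $Z_t$ be the flow on $\Omega$ of a particle that falls freely and bounces elastically at $x=0$. It preserves $H$ and the Lebesgue measure.

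**Definition 2.1.** Let $0\le\sigma\in L^1((0,T)\times\Omega)$. A function $F\ge0$ is a *mild solution with loss $\sigma$* on $[0,T]$ if $(1+H)^5F$ is bounded and, for a.e. $\omega\in\Omega$ and all $t\in[0,T]$,
$$F(t,Z_t\omega)=F_0(\omega)+\int_0^t(Q(F)-\sigma)(s,Z_s\omega)\,ds.$$
If $\sigma=0$ we call $F$ a mild solution of (1.1)–(1.4).

The decay required here is used only qualitatively. It makes every term of $q$, multiplied by $1+H_1+H_2$, absolutely integrable. The mass $M(t)$ and energy $E(t)$ therefore satisfy
$$M(t)+\int_0^t\!\!\int_\Omega\sigma=M,\qquad E(t)+\int_0^t\!\!\int_\Omega H\sigma=E,\tag{2.2}$$
where $M,E$ always denote the initial values.

Let $\Theta\in C^1$ have bounded derivative and $\Theta(0)=0$. The chain rule along $Z_t$ gives
$$\frac d{dt}\int_\Omega\Theta(F)\,\varphi=\int_\Omega\Theta(F)\,\mathcal T\varphi+\int_\Omega\Theta'(F)(Q(F)-\sigma)\,\varphi\tag{2.3}$$
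for bounded $C^1$ functions $\varphi(t,x,p)$ with bounded derivatives that are even in $v$ at $x=0$.

### 2.2 Blow-up results.

The tail condition is
$$\min\{F(t,x,p),1\}\le A\,w(p),\qquad w(p)=(1+|p|)^{-k},\qquad k>4.\tag{2.4}$$

**Theorem 2.2.** *Let $E>0$, $M>M_c(E)$, $k>4$ and $A>0$. There is $T_0=T_0(g,M,E,k,A)<\infty$ such that no mild solution of (1.1)–(1.4) on $[0,T_0]$ with mass $M$ and energy $E$ satisfies (2.4).*

*In particular, let $F_0\ge0$ satisfy $M>M_c(E)$, with $e^{\beta H}F_0$ bounded for some $\beta>0$. Let $F$ be the maximal solution given by Proposition 3.1. If $e^{\beta'H}\min\{F,1\}$ is bounded on $[0,T_{\max})\times\Omega$ for some $\beta'>0$, then*
$$T_{\max}<\infty,\qquad\limsup_{t\to T_{\max}^-}\|F(t)\|_{L^\infty(\Omega)}=\infty.\tag{2.5}$$

**Remark 2.3.** Condition (2.4) allows $F$ to be arbitrarily large and irregular where $Aw\ge1$. Each distribution (1.5) satisfies it for some $A$, including the unbounded ones with $z=1$. For every $0<M<M_c(E)$ there is a bounded distribution (1.5) with mass $M$ and energy $E$, so the threshold cannot be lowered.

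In a trap of depth $\Lambda>0$, a particle leaves as soon as a collision gives it energy $H\ge\Lambda$. This is the usual kinetic model of evaporative cooling [LRW], here without the ergodic approximation:
$$\mathcal TF=\mathbf 1_{\{H<\Lambda\}}Q(F),\qquad F=0\ \text{ on }\{H\ge\Lambda\}.\tag{2.6}$$
It has the form (2.1), because $Q(F)\ge0$ wherever $F=0$.

**Theorem 2.4.** *Let $F_0\ge0$ be bounded and nonzero, and vanish on $\{H\ge\Lambda\}$. Then the maximal bounded solution of (2.6), (1.2) satisfies (2.5), and $T_{\max}\le T_0(g,\Lambda,M,E)$.*

### 2.3 Finite time condensation results.

Blow-up in $L^\infty$ might involve a negligible amount of mass. To measure the mass involved, we move particles from highly occupied states to a reservoir, the condensate, which takes no further part in the collisions. For the isolated gas the way in which this is done is irrelevant.

**Theorem 2.5.** *Let $M,E,A,\delta>0$ and $k>4$. There is $T_0=T_0(g,M,E,k,A,\delta)$ with the following property. Let $F$ be a mild solution on $[0,T_0]$ with initial mass $M$ and energy $E$, which satisfies (2.4) and whose loss $\sigma$ vanishes on $\{F<1\}$. Then*
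$$\int_0^{T_0}\!\!\int_\Omega\sigma\ \ge\ M-M_c(E)-\delta.$$

For the trap of finite depth we fix a specific continuation. Given $L\ge1$, let $F^L$ solve
$$\mathcal TF^L=\mathbf 1_{\{H<\Lambda\}}Q(F^L)-(F^L-L)_+^4,\qquad F^L(0)=F_0,\tag{2.7}$$
with (1.2). Let $m_L(t)=\int_0^t\int_\Omega(F^L-L)_+^4$ be the mass of the condensate.

**Theorem 2.6.** *Let $F_0$ be as in Theorem 2.4, so that $M-E/\Lambda>0$. Then $F^L$ is global, and for each $t<T_{\max}$ we have $m_L(t)=0$ for all large $L$. For every $\delta>0$ there is $T_0=T_0(g,\Lambda,M,E,\delta)$ such that*
$$m_L(t)\ge M-\frac E\Lambda-\delta\qquad\text{for all }t\ge T_0\text{ and all }L\ge1.$$

## 3 Local well-posedness.

**Proposition 3.1.** *(i) Let $F_0\ge0$, with $e^{\beta H}F_0$ bounded for some $\beta>0$. Then (1.1)–(1.4) has a unique maximal solution on an interval $[0,T_{\max})$ among those with a bound of this type on every compact subinterval. If $T_{\max}<\infty$, then $e^{\beta'H}F$ is unbounded for every $\beta'>0$.*

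*(ii) For $F_0$ as in Theorem 2.4, problem (2.6) has a unique maximal bounded solution. It is nonnegative, and it is unbounded if $T_{\max}<\infty$. Problem (2.7) has a unique global bounded solution, which is nonnegative.*

**Proof.** We solve the equations with $Q(F_+)$ in place of $Q(F)$. Since $Q(F_+)\ge0$ where $F\le0$, the solutions remain nonnegative along trajectories.

(i) Every term of $q$ contains $F_1F_2$ or $F_3F_4$, and $H_1+H_2=H_3+H_4$. Hence, uniformly for $\gamma\in[\beta/2,\beta]$, the map $F\mapsto(1+|p|)^{-1}Q(F_+)$ is Lipschitz on bounded sets for the norm $\sup e^{\gamma(1+H)}|F|$.

On $0\le t\le\beta/(2\lambda)$ use the norm $\sup e^{(\beta-\lambda t)(1+H)}|F|$. Integration in time gains the factor $1/(\lambda(1+H))$, which compensates for $1+|p|$. The integral equation is therefore a contraction when $\lambda$ is large in terms of $\beta$ and the norm of $F_0$. This gives existence, uniqueness and the continuation criterion.

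(ii) The right-hand sides are Lipschitz on bounded sets of $L^\infty(\{H<\Lambda\})$, and $Q(F)\le C(1+\|F\|_\infty)^3$. This gives the statement about (2.6).

For (2.7), choose $Y>\|F_0\|_\infty+L$ with $(Y-L)^4>C(1+2Y)^3$. As long as $\|F^L\|_\infty\le2Y$, the solution decreases along a trajectory whenever it exceeds $Y$. Thus $F^L\le Y$ for all times. ∎

## 4 Estimates for the entropy production.

Let $d\Gamma$ be the measure in (1.3) multiplied by $dp_1$. Write
$$p_3=p_1+a,\qquad p_4=p_1+b,\qquad p_2=p_1+a+b.\tag{4.1}$$
Then $\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4=a\cdot b$, and
$$d\Gamma=\delta(a\cdot b)\,dp_1\,da\,db=\frac{dp_1\,da\,dS_{a^\perp}(b)}{|a|}=\frac{|p_1-p_2|}4\,dp_1\,dp_2\,de.\tag{4.2}$$
Here $dS_{a^\perp}$ is area on the plane $a^\perp$, and $e\in S^2$ is the direction of $p_3-p_4$. The measure is invariant under $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$. Consequently
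$$\int\psi\,Q(F)\,dp=\frac14\int q\,\Delta\psi\,d\Gamma,\qquad\Delta\psi=\psi_1+\psi_2-\psi_3-\psi_4.\tag{4.3}$$

Throughout the paper we use the notation
$$n=1+F,\qquad u=\frac1n,\qquad G=\frac Fn=1-u,\qquad N=n_1n_2n_3n_4.$$
Then
$$q=N(G_3G_4-G_1G_2),\qquad G_1G_2-G_3G_4\ge\max\{u_3,u_4\}-u_1-u_2.\tag{4.4}$$
The inequality also holds with the two pairs exchanged. We measure the distance from detailed balance by
$$d(F)=\int\frac{q^2}W\,d\Gamma,\qquad W=N(w_1w_2+w_3w_4).$$
Since $w\le1$,
$$\int\frac{q^2}N\,d\Gamma\le2\,d(F).\tag{4.5}$$

**Lemma 4.1.** *Let $F$ be a mild solution on $[0,T]$ which satisfies (2.4) and whose loss vanishes on $\{F<1\}$. Then*
$$\int_0^T\!\!\int_0^\infty d(F)\,dx\,dt\le C(1+M+E).$$

**Proof.** For $0<\eta<1$ set $\tilde G=\max\{G,\eta e^{-H}\}$ and $\psi=-\log\tilde G$. Then $0\le\psi\le H+\log(1/\eta)$, and $\psi\le\log2$ where $\sigma\ne0$. Let $\Psi(H,F)$ be the primitive of $\psi$ in $F$ which vanishes at $F=0$. It satisfies
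$$0\le\Psi\le(1+F)\log(1+F)-F\log F\le HF-\log(1-e^{-H}).$$
Since $H$ is constant along trajectories, the chain rule and (4.3) give
$$\frac14\int_0^T\!\!\int_0^\infty\!\!\int q\,\Delta\psi\,d\Gamma\,dx\,dt\le E+C+M.$$

Put $r=G_3G_4$ and $s=G_1G_2$, and define $\tilde r,\tilde s$ in the same way from $\tilde G$. Then $q\Delta\psi=N(r-s)\log(\tilde r/\tilde s)$. If $r>s$ and $\tilde r<\tilde s$, then
$$(r-s)\log(\tilde s/\tilde r)\le\tilde s-\tilde r\le\tilde s-s\le\eta\,(e^{-H_1}G_2+e^{-H_2}G_1+e^{-H_1-H_2}).$$
The opposite case is symmetric. For the given bounded solution, the integral of the negative part of $q\Delta\psi$ therefore tends to zero with $\eta$.

By Fatou's lemma, the integral of $N(r-s)\log(r/s)$ is at most $4(E+C+M)$. Finally $(r-s)\log(r/s)\ge(r-s)^2/(r+s)$, and $N(r+s)\le A^2W$ because $G\le Aw$. ∎

A solution vanishing on $\{H\ge\Lambda\}$ satisfies (2.4) with $k=5$ and $A=A(\Lambda)$. We fix these values for the trap of finite depth.

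**Lemma 4.2.** *Let $F$ be a mild solution on $[0,T]$, with any loss, which vanishes on $\{H\ge\Lambda\}$. Then*
$$\int_0^T\!\!\int_0^\infty d(F)\,dx\,dt\le CM\log(T+5).$$

**Proof.** Let $\eta=1/(T+5)$, $\gamma=(F+\eta)/(F+1-\eta)$ and $\psi=-\log\gamma$. Since $0\le\psi\le\log(1/\eta)$, formulas (2.2), (2.3) and (4.3) give
$$\frac14\int_0^T\!\!\int_0^\infty\!\!\int q\,\Delta\psi\,d\Gamma\,dx\,dt\le2M\log(1/\eta).\tag{4.6}$$

Set $\tilde N=\prod_j(F_j+1-\eta)\le N$. Expanding the products we find
$$\tilde N(\gamma_3\gamma_4-\gamma_1\gamma_2)=(1-2\eta)\,\tilde q,\qquad\tilde q=q+\eta(1-\eta)(F_3+F_4-F_1-F_2).$$
For $r,s\in(0,1]$ we have $(r-s)\log(r/s)\ge(r-s)^2$. Hence $\tilde q\,\Delta\psi\ge\tilde q^2/(2N)$. Using also $N\ge\sum_jF_j$, we obtain
$$\frac{q^2}N\le4\,q\,\Delta\psi+C\eta\log(1/\eta)\sum_jF_j.$$

The function $q$ is supported in $\Sigma=\{\epsilon_1+\epsilon_2\le2\Lambda\}$. On $\Sigma$ we have $N\le CW$, and $\int_\Sigma F_j\,d\Gamma\le C\rho$ by (4.2). Integrate over $\Sigma$, $x$ and $t$, and use (4.6) and $\eta T\le1$. ∎

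## 5 Estimating the number of collisions between highly occupied states.

In this section and the next, $F\ge0$ is a bounded Borel function of $p$ alone which satisfies (2.4). Fix $R=R(k,A)\ge1$ such that $F<1$ outside $B_R$. For $K\ge1$ let
$$\Pi_K=\iint_{\{F_1\ge K,\ F_2\ge K\}}F_1F_2\,|p_1-p_2|\,dp_1dp_2.$$

**Proposition 5.1.** *There are a numerical constant $\alpha>0$ and a constant $C=C(R)$ such that*
$$\Pi_K\le C\,d(F)+CK^{-\alpha}\rho\qquad\text{for all }K\ge1.$$

Fix $p_1$ with $F_1\ge1$, and define
$$\tilde n(c)=\min\{n(p_1+c),\ n_1/100\}.$$
For $a\perp b$, let $D(a,b)$ be the value at the quadruple (4.1) of
$$\frac{q^2}{n_1N}=n_2n_3n_4\,(G_1G_2-G_3G_4)^2.$$

The next lemma describes how $\tilde n$ behaves when $D$ is small. Passing from a vector to one of its orthogonal components loses almost nothing. Passing from two orthogonal vectors to their sum loses about a factor two.

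**Lemma 5.2.** *Let $\kappa=1.02$. For $a\perp b$,*
$$\tilde n(a+b)\le\kappa\,\tilde n(a)+CD(a,b),\tag{5.1}$$
$$\min\{\tilde n(a),\tilde n(b)\}\le2\kappa\,\tilde n(a+b)+CD(a,b).\tag{5.2}$$

**Proof.** Suppose that $\tilde n(a+b)>\kappa\,\tilde n(a)$. Then $\tilde n(a)=n_3$, $n_2>\kappa n_3$ and $n_1>100\kappa n_3$. With $\bar u=\max\{u_3,u_4\}$ it follows that $u_1+u_2\le\frac{101}{102}\bar u$. By (4.4) and $n_3n_4\ge\bar u^{-2}$, we get $D\ge n_2/102^2$. This proves (5.1).

Suppose now that $\min\{\tilde n(a),\tilde n(b)\}>2\kappa\,\tilde n(a+b)$. Then $\tilde n(a+b)=n_2$ and $u_3+u_4\le u_2/\kappa$. By (4.4), $G_3G_4-G_1G_2\ge u_2/51$. Hence $D\ge n_3n_4/(51^2n_2)\ge n_3/51^2$. This proves (5.2). ∎

**Proof of Proposition 5.1.** *Step 1: a chain of seven collisions.* Identify a fixed plane through the origin with $\mathbb C$. For $\theta\in I=[\frac14,\frac\pi6-\frac14]$ put $\theta'=\frac\pi6-\theta\in I$, and define
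$$a_j=(e^{i\theta}\cos\theta)^j,\qquad b_j=(e^{-i\theta'}\cos\theta')^j\quad(0\le j\le3),\qquad c_*=a_3+b_3.$$
The following seven pairs are orthogonal:
$$(a_j,\ a_{j-1}-a_j),\quad(b_j,\ b_{j-1}-b_j)\quad(j=1,2,3),\qquad(a_3,b_3).\tag{5.3}$$
For the last pair this is because $3\theta+3\theta'=\pi/2$.

Since $\theta,\theta'\le0.274$, both cosines exceed $0.9624$. Thus $|c_*|^2=\cos^6\theta+\cos^6\theta'\ge1.588$, and
$$5/2\le|c_*|^4\le4.\tag{5.4}$$

Let $S=\ell O$ with $\ell>0$ and $O\in SO(3)$, and note that $a_0=b_0$. Apply (5.1) to the images under $S$ of the first six pairs, and (5.2) to the image of the last. Since $2\kappa^4<\lambda:=2.2$, we obtain
$$\tilde n(Sa_0)\le\lambda\,\tilde n(Sc_*)+C\sum D(Sa,Sb),$$
where the sum runs over the pairs (5.3). Therefore
$$(\tilde n(Sa_0)-K)_+\le\lambda\,\big(\tilde n(Sc_*)-K/\lambda\big)_++C\sum D(Sa,Sb).\tag{5.5}$$

*Step 2: averaging.* Define
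$$J(K)=\int_{|c|\le3R}(\tilde n(c)-K)_+\,|c|\,dc,\qquad\mathcal E=\int_{|a+b|\le3R}D(a,b)\,\delta(a\cdot b)\,da\,db.$$
Let $K\ge2$. Integrate (5.5) over $0<\ell\le2R$, $O\in SO(3)$ and $\theta\in I$ against $4\pi\ell^3\,d\ell\,dO\,d\theta/|I|$, where $dO$ is the Haar probability measure.

Since $p_1\in B_R$, we have $\tilde n(c)<2$ for $|c|>2R$. So the left side gives $J(K)$. In the first term on the right we substitute $\ell|c_*|$ for $\ell$. By (5.4), this term contributes at most $\frac25\lambda J(K/\lambda)$.

For the remaining terms, describe an orthogonal pair by $|a|=r\cos\phi$, $|b|=r\sin\phi$ and its orientation $O$. By (4.2),
$$\delta(a\cdot b)\,da\,db=8\pi^2r^3\cos\phi\sin\phi\,dr\,d\phi\,dO.$$
For each of the seven pairs, $r/\ell$ lies in $[\frac12,\sqrt2]$. For the first six, $\phi$ equals $\theta$ or $\theta'$. For the last, $\tan\phi=(\cos\theta'/\cos\theta)^3$, so that
$$\frac d{d\theta}\log\tan\phi=3(\tan\theta+\tan\theta')\ge\frac32.$$
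In each case $\phi$ stays in a compact subset of $(0,\pi/2)$ and is a monotone function of $\theta$ with derivative bounded away from zero. Each of the seven terms is therefore at most $C\mathcal E$. We have shown that
$$J(K)\le0.88\,J(K/\lambda)+C\mathcal E,\qquad K\ge2.\tag{5.6}$$

*Step 3: iteration.* We have $J(0)\le J(2)+C<\infty$. Thus (5.6) with $K=2$ gives $J(0)\le C+C\mathcal E$. Iterating (5.6), we obtain
$$J(K)\le CK^{-\alpha}+C\mathcal E\quad\text{for all }K>0,\qquad\alpha=\frac{\log(1/0.88)}{\log2.2}.$$

If $F_1\ge F_2\ge K$, then $\tilde n(p_2-p_1)\ge F_2/100$, and so $F_2\le200\,(\tilde n(p_2-p_1)-K/200)_+$. Showing now the dependence on $p_1$,
$$\Pi_K\le400\int_{\{F_1\ge1\}}F_1\,J_{p_1}(K/200)\,dp_1\le CK^{-\alpha}\rho+C\int\frac{q^2}N\,d\Gamma.$$
The result follows from (4.5). ∎

## 6 Estimating the exchanges between different levels of occupation.

**Proposition 6.1.** *Let $K\ge1$, and let $\chi$ be a Lipschitz function on $[0,\infty)$ which is constant on $[K,\infty)$. Set $\psi=\phi(p)\chi(F)$ and $d=d(F)$.*

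*(a) If $\chi=0$ on $[0,1]$ and $\phi\in\{1,v\}$, then*
$$\Big|\int\psi\,Q(F)\,dp\Big|\le C_\chi\big(d+\sqrt{d\rho}\big).$$

*(b) If $\chi=0$ on $[K,\infty)$, $\phi$ is supported in $B_{R'}$ and $\|\phi\|_{C^1}\le1$, then*
$$\Big|\int\psi\,Q(F)\,dp\Big|\le C_{\chi,R'}\big(d+\sqrt{d(1+\rho)}\big).$$

**Proof.** In this proof constants may depend on $K$, $\chi$ and $R'$. In both cases $\psi$ is bounded and supported in a fixed ball. By (4.3) it suffices to estimate $\int|q\,\Delta\psi|\,d\Gamma$.

If all four $F_j$ are at least $K$, then $\Delta\psi=0$. So we consider only quadruples in which some $u_j>1/(1+K)$. Call an index $j$ *large* if $n_j\ge4(1+K)$. For such an index, $p_j\in B_R$ and $n_j\le2F_j$.

*Case 1: both indices of one of the pairs $\{1,2\}$, $\{3,4\}$ are large.* By (4.4), $|q|/N\ge1/(2+2K)$. Hence $|q\Delta\psi|\le Cq^2/N$, and the contribution is at most $Cd$.

*Case 2: each pair has exactly one large index.* By symmetry we may take them to be $1$ and $3$. Recall that $a=p_3-p_1=p_2-p_4$. Since $\chi(F_1)=\chi(F_3)$ and $|a|\le2R$,
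$$|\Delta\psi|\le C|a|+C|F_2-F_4|.$$
Since $F_2$ and $F_4$ are bounded by $4(1+K)$,
$$|F_2-F_4|\le C|G_2-G_4|\le C\big(|q|/N+u_1+u_3\big).$$
Therefore
$$|q\Delta\psi|\le Cq^2/N+C|q|\,(|a|+u_1+u_3).$$

In this case $W\le Cn_1n_3(w_2+w_4)$, and the integrals of $w$ over planes are uniformly bounded. By (4.2),
$$\int_{\text{Case 2}}W(|a|+u_1+u_3)^2\,d\Gamma\le C\iint_{\{F_1,F_3\ge1\}}\Big(n_1n_3|a|+\frac{n_1+n_3}{|a|}\Big)dp_1dp_3\le C(\Pi_1+\rho).$$
By the Cauchy–Schwarz inequality and Proposition 5.1, the contribution is at most $C(d+\sqrt{d\rho})$.

*Case 3: at most one index is large.* Suppose that $\Delta\psi\ne0$. Select the large index if there is one, and otherwise an index at which $\psi\ne0$. By symmetry we may take it to be $1$. Then $N\le Cn_1$, and $p_1$ belongs to the set $V=\{F\ge1\}\cup\{\psi\ne0\}$, which lies in a fixed ball.

Since $k>4$, formula (4.2) gives, for $p_1\in V$,
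$$\int(w_1w_2+w_3w_4)\,\delta(a\cdot b)\,da\,db\le C.$$
The integral of $W$ over these quadruples is thus at most $C\int_Vn\le C(\rho+|\{\psi\ne0\}|)$. The last measure is at most $\rho$ in (a) and at most $C$ in (b). The Cauchy–Schwarz inequality completes the proof. ∎

## 7 The weight of the highly occupied states.

For $K\ge1$, let $\chi_K$ be the continuous function equal to $0$ on $[0,K]$, equal to $1$ on $[2K,\infty)$ and affine in between. Let $\Theta_K(F)=\int_0^F\chi_K$. Then
$$(F-2K)_+\le\Theta_K(F)\le F\,\mathbf 1_{\{F\ge K\}}.$$
We write $M_K(t)=\int_\Omega\Theta_K(F)$.

**Definition 7.1.** A sequence of mild solutions $F^\nu$ with losses $\sigma^\nu$ on intervals $[0,\tau_\nu]$ is *quiescent* if:

* the masses are at most $M$ and the energies at most $E$;
* (2.4) holds with fixed $k$ and $A$;
* $\tau_\nu\to\infty$ and
$$\int_0^{\tau_\nu}\!\!\int_0^\infty d(F^\nu)\,dx\,dt+\|\sigma^\nu\|_{L^1}\to0.$$

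**Proposition 7.2.** *For a quiescent sequence and every $K\ge1$,*
$$\limsup_{\nu\to\infty}\ \sup_{0\le t\le1}M_K^\nu(t)^2\le CMK^{-\alpha},$$
*with $C$ independent of $K$.*

**Proof.** Fix $K$ and $\tau\ge1$, take $\nu$ so large that $\tau_\nu\ge\tau$, and omit the index $\nu$. Set
$$(r,j,P)=\int(1,v,v^2)\,\Theta_K(F)\,dp,\qquad(s_0,s_1)=\int(1,v)\,\chi_K(F)\,(Q(F)-\sigma)\,dp.$$
The integrands are supported in $B_R$. By Proposition 6.1(a) and the Cauchy–Schwarz inequality,
$$\mathcal S:=\int_0^\tau\!\!\int_0^\infty(|s_0|+|s_1|)\,dx\,dt\to0\qquad\text{as }\nu\to\infty.$$

Let $\mu(t,x)=\int_0^xr(t,y)\,dy$. Formula (2.3), with test functions independent of $p$, gives
$$\partial_t\mu=-j+\int_0^xs_0,\qquad\sup_{t,t'\le\tau}|M_K(t)-M_K(t')|\le\mathcal S.\tag{7.1}$$

We now use (2.3) with $\varphi=v\mu$, cut off outside $B_R$. This function vanishes at $x=0$. Its use is justified by mollifying the odd extension of $\mu$ in $x$. Indeed, $\partial_x\mu$ is bounded, $\partial_t\mu\in L^1_tL^\infty_x$, and $r,j,P$ are bounded by a multiple of $(1+x)^{-5}$. Since $\int r\mu\,dx=M_K^2/2$, we obtain
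$$\frac d{dt}\int_0^\infty j\mu\,dx=\int_0^\infty(rP-j^2)\,dx-\frac g2M_K^2+\int_0^\infty\Big(s_1\mu+j\int_0^xs_0\Big)dx.\tag{7.2}$$

We have $|j|\le Rr$ and $0\le\mu\le M$. Moreover,
$$rP-j^2=\frac12\iint\Theta_K(F_1)\,\Theta_K(F_2)\,(v_1-v_2)^2\,dp_1dp_2\le R\,\Pi_K.$$
Integrating (7.2) in time and using Proposition 5.1,
$$\frac g2\int_0^\tau M_K^2\,dt\le C\int_0^\tau\!\!\int_0^\infty d(F)\,dx\,dt+CK^{-\alpha}M\tau+2RM^2+RM\mathcal S.$$
Together with (7.1), this gives
$$\frac g2\limsup_{\nu\to\infty}\ \sup_{t\le1}M_K^\nu(t)^2\le CK^{-\alpha}M+\frac{2RM^2}\tau.$$
Now let $\tau\to\infty$. ∎

## 8 A compactness result.

We use three known facts.

**(F1)** *Velocity averaging* [DLM]. Suppose that $h^\nu$ is bounded in $L^\infty$ and $(\partial_t+v\partial_x)h^\nu$ is bounded in $L^1_{loc}(dt\,dx;H^{-m}_{loc}(dp))$ for some $m$. Then, for $\phi\in C_c^\infty(\mathbb R^3)$, the averages $\int h^\nu\phi\,dp$ are relatively compact in $L^1_{loc}(dt\,dx)$.

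**(F2)** *Regularity of the gain term* [Li, BD]. Let $Q^+(f)$ be the integral (1.3) with $f_3f_4$ in place of $q$. Then
$$\|\nabla Q^+(f)\|_{L^2}\le C\|(1+|p|)^2f\|_{L^2}^2.$$

**(F3)** *Characterization of Maxwellians* (see [V]). If $f\ge0$, $(1+|p|^2)f\in L^1$ and $f_1f_2=f_3f_4$ holds $\Gamma$-a.e., then $f$ is zero or a Maxwellian.

**Proposition 8.1.** *Every quiescent sequence has a subsequence which converges in $L^1((0,1)\times\Omega)$, either to zero or to a distribution (1.5). The mass of the limit is at most $M_c(E)$.*

**Proof.** We pass to subsequences without changing notation. Let $G$ be a weak-$*$ limit of $G^\nu=F^\nu/(1+F^\nu)$ on $(0,\infty)\times\Omega$.

*Step 1: the transport equation.* Define $\Xi_K$ by $\Xi_K(0)=0$ and $\Xi_K'(F)=(1-\chi_K(F))(1+F)^{-2}$. Then $|\Xi_K(F^\nu)-G^\nu|\le1/K$.

By Proposition 6.1(b), the source $\Xi_K'(F^\nu)(Q(F^\nu)-\sigma^\nu)$ tends to zero in $L^1$ on bounded sets of $(t,x)$, with values in the dual of $C^1_c(B_{R'})$, for every $R'$. Let $\nu\to\infty$ in (2.3), and then $K\to\infty$. We get
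$$\int_0^\infty\!\!\int_\Omega G\,\mathcal T\varphi=0\tag{8.1}$$
for all $\varphi\in C^1_c((0,\infty)\times\bar\Omega)$ that are even in $v$ at $x=0$.

Fact (F1) applies to $\Xi_K(F^\nu)$ for each $K$. Therefore the momentum averages of $G^\nu$ converge strongly in $L^1_{loc}$.

*Step 2: strong convergence.* This step follows [Li]. Put $f^\nu=e^{-|p|^2}G^\nu$, $f=e^{-|p|^2}G$ and $\mathcal Lf=\pi|\cdot|*_pf$. By (4.2), (4.4) and (4.5),
$$\|Q^+(f^\nu)-f^\nu\mathcal Lf^\nu\|_{L^1(dp)}\le\int e^{-|p_1|^2-|p_2|^2}\,\frac{|q^\nu|}{N^\nu}\,d\Gamma\le C\sqrt{d(F^\nu)}.\tag{8.2}$$

By Step 1, $\mathcal Lf^\nu\to\mathcal Lf$ in $L^1_{loc}$. Likewise, each mollification in $p$ of $f^\nu\mathcal Lf^\nu$ converges in $L^1_{loc}$ to that of $f\mathcal Lf$. By (8.2) and (F2), mollifying at scale $h$ changes $f^\nu\mathcal Lf^\nu$ locally in $L^1$ by at most $Ch+o(1)$. Hence $f^\nu\mathcal Lf^\nu\to f\mathcal Lf$ in $L^1_{loc}$.

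Where $\int f\,dp>0$ we may divide by $\mathcal Lf>0$. Where $\int f\,dp=0$, nonnegativity gives $f^\nu\to0$ in $L^1_{loc}$. Thus, along a subsequence, $G^\nu\to G$ a.e. By (8.2) and (F3), $f(t,x,\cdot)$ is zero or a Maxwellian for a.e. $(t,x)$.

*Step 3: identification of the limit.* Use the freely falling variables $y=x+gt^2/2$ and $\xi=v+gt$. The points $X=(t,y)$ range over the convex set $\{t>0,\ y>gt^2/2\}$, and (8.1) says that $G$ is a function of $(y-\xi t,\xi,p')$. Hence, for a.e. pair $X,\bar X$,
$$G(X,p',\xi)=G(\bar X,p',\xi)\quad\text{for a.e. }p',\qquad\text{where }\xi=\frac{y-\bar y}{t-\bar t}.\tag{8.3}$$

It follows that either $G=0$ a.e. or $G>0$ a.e. In the second case write
$$\log G=\gamma_0(X)+\gamma_1(X)\,\xi+\gamma'(X)\cdot p'-\tfrac12\beta(X)\,(|p'|^2+\xi^2).$$
Comparing coefficients in $p'$ in (8.3) shows that $\beta$ and $\gamma'$ are constant. It also shows that $\gamma=(\gamma_0,\gamma_1)$ satisfies
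$$(\gamma(X)-\gamma(\bar X))\cdot(X-\bar X)=0$$
for a.e. pair. Fix three generic points $\bar X$, not on a line, and subtract the corresponding identities. This shows that $\gamma$ is affine, and the identity then forces its matrix to be skew. So
$$\gamma_0=c_0+c\,y,\qquad\gamma_1=c_1-c\,t.$$

In particular $G$ is smooth up to $x=0$, and (8.1) implies that it is even in $v$ there. This means $\gamma_1=\beta gt$, and hence
$$\log G=c_0+\gamma'\cdot p'-\beta H.$$
By Fatou's lemma, the a.e. limit $G/(1-G)$ of $F^\nu$ has mass at most $M$ and energy at most $E$. Thus $\beta>0$. Since $G\le1$, the limit has the form (1.5).

*Step 4: convergence of the mass.* The energy bound makes $F^\nu$ tight on $(0,1)\times\Omega$, and Proposition 7.2 makes it uniformly integrable. The convergence therefore holds in $L^1$.

Replacing $U$ by $0$ in (1.5) preserves the mass and does not increase the energy. For $U=0$ the mass and the energy are
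$$M'=\frac{(2\pi)^{3/2}\,\mathrm{Li}_{5/2}(z)}{g\,\beta^{5/2}},\qquad E'=\frac52\,\frac{(2\pi)^{3/2}\,\mathrm{Li}_{7/2}(z)}{g\,\beta^{7/2}},$$
where $\mathrm{Li}_s(z)=\sum_{l\ge1}z^ll^{-s}$. Both $\mathrm{Li}_{5/2}$ and $\mathrm{Li}_{5/2}/\mathrm{Li}_{7/2}$ increase with $z$. So $M'^7/E'^5$, which does not depend on $\beta$, is largest at $z=1$. This gives $M'\le M_c(E')\le M_c(E)$. ∎

## 9 End of the proof of Theorems 2.2 and 2.4.

**Proposition 9.1.** *Let $M,E,\delta>0$, and consider mild solutions with initial mass $M$ and energy $E$.*

*(a) There is $T_0(g,M,E,k,A,\delta)$ such that every solution on $[0,T_0]$ which satisfies (2.4), and whose loss vanishes on $\{F<1\}$, has $M(T_0)\le M_c(E)+\delta$.*

*(b) There is $T_0(g,\Lambda,M,E,\delta)$ such that every solution on $[0,T_0]$ which vanishes on $\{H\ge\Lambda\}$, with any loss, has $M(T_0)\le\delta$.*

**Proof.** Suppose that (a) or (b) fails. For each integer $\nu$ take a counterexample $F^\nu$ on $[0,\nu]$. By (2.2) and Lemma 4.1 or Lemma 4.2,
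$$\int_0^\nu\!\!\int_0^\infty d(F^\nu)\,dx\,dt+\|\sigma^\nu\|_{L^1}=O(\log\nu).$$
Divide $[0,\nu]$ into $\lfloor\sqrt\nu\rfloor$ equal intervals. On one of them the corresponding sum is $O(\nu^{-1/2}\log\nu)$. Translating these intervals to start at $0$, we obtain a quiescent sequence.

The mass is nonincreasing in time. Therefore the limit given by Proposition 8.1 has mass at least $M_c(E)+\delta$ in case (a), and at least $\delta$ in case (b). In case (a) this contradicts Proposition 8.1. In case (b) the limit vanishes on $\{H\ge\Lambda\}$, so it is not of the form (1.5). It must then be zero, which is again a contradiction. ∎

**Proof of Theorem 2.2.** When $\sigma=0$ the mass is conserved. The first statement is Proposition 9.1(a) with $\delta=(M-M_c(E))/2$.

Under the hypothesis of the second statement, (2.4) holds on $[0,T_{\max})$ with $k=5$ and some $A$. Hence $T_{\max}\le T_0$. If $F$ were bounded on $[0,T_{\max})$, then $e^{\beta'H}F$ would be bounded too. This contradicts Proposition 3.1(i). ∎

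**Proof of Theorem 2.4.** The loss in (2.6) is supported in $\{H\ge\Lambda\}$. By (2.2),
$$M(t)\ge M-\frac1\Lambda\int_0^t\!\!\int_\Omega H\sigma\ge M-\frac E\Lambda=\frac1\Lambda\int_\Omega(\Lambda-H)F_0>0.$$
Proposition 9.1(b), with $\delta=(M-E/\Lambda)/2$, gives $T_{\max}\le T_0$. Proposition 3.1(ii) then gives (2.5). ∎

## 10 Finite time condensation.

The time $T_0$ in Proposition 9.1 does not depend on the size of $F$ or on the particular loss term. This uniformity yields the condensation results.

**Proof of Theorem 2.5.** By (2.2), $\int_0^{T_0}\int_\Omega\sigma=M-M(T_0)$. Apply Proposition 9.1(a). ∎

**Proof of Theorem 2.6.** The solution $F^L$ is global by Proposition 3.1(ii). Let $F$ be the solution of (2.6), and let $t<T_{\max}$. If $L$ exceeds the supremum of $F$ on $[0,t]$, then $F^L=F$ on $[0,t]$ by uniqueness, and $m_L(t)=0$.

For any $L$, the function $F^L$ is a mild solution with loss
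$$\sigma=\mathbf 1_{\{H\ge\Lambda\}}Q(F^L)+(F^L-L)_+^4.$$
By the energy identity in (2.2), the first term removes a total mass of at most $E/\Lambda$. By Proposition 9.1(b), the mass of $F^L(t)$ is at most $\delta$ for $t\ge T_0$, with $T_0$ independent of $L$. The mass identity in (2.2) then gives $m_L(t)\ge M-E/\Lambda-\delta$. ∎

**Remark 10.1.** The functions $m_L$ are nondecreasing and bounded, so they converge pointwise to a function $m$ along a sequence $L\to\infty$. For any such limit, the time $T_{cond}=\inf\{t:m(t)>0\}$ satisfies $0<T_{\max}\le T_{cond}<\infty$. Our argument does not decide whether the two times coincide, and it does not describe the first singularity. Because it uses compactness, it gives no explicit value for $T_0$.
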